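\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The longest gap in a typical sieved set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Remove from the integers a bounded number of residue classes modulo each prime $p\le x$, one class per prime on average. The longest gap in what remains was known to lie between $x(\log x)^{c}$ and $x^{2+o(1)}$. We show that if the classes are random, and the primes carrying them have small density $\rho$, then it almost surely lies between $x(\log x)^{1/e-\eps}$ and $x(\log x)^{1/e+\eps}$. The same bounds hold for the sieve by the roots of the minimal polynomial of a typical integer in a Galois field of large degree. We also show that the best exponent valid for every choice of classes is $\exp(-(1+o(1))/\rho)$ as $\rho\to0$.
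\end{abstract}

\maketitle

\section{Introduction}

The study of gaps in general sieved sets was begun by Ford, Konyagin, Maynard, Pomerance and Tao \cite{sieved}. A \emph{sieving system} assigns to each prime $p$ a set $I_p$ of residue classes modulo $p$. Following \cite{sieved} and \cite{FG}, we consider these conditions on the sizes $\nu_p=|I_p|$:
\begin{itemize}
\item[(a)] $\nu_p<p$ for every $p$;
\item[(b)] $\nu_p\le B$ for some constant $B$;
\item[(c)] $\sigma(x):=\prod_{p\le x}(1-\nu_p/p)\sim C_1/\log x$ for some $C_1>0$;
\item[(d)] the primes with $\nu_p\ge1$ have a relative density $\rho>0$;
\item[(e)] for each $\nu\ge1$, the primes with $\nu_p=\nu$ have a relative density $\rho_\nu$.
\end{itemize}
We call a sequence $(\nu_p)$ obeying (a)--(e) a \emph{profile}. Put
\[
S_x=\Z\setminus\bigcup_{p\le x}I_p,
\]
and let $g(x)$ be the greatest number of consecutive integers outside $S_x$.

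Under (a)--(d), it is proved in \cite{sieved} that
\[
g(x)\ge x(\log x)^{C(\rho)-o(1)},
\]
where $C(\rho)>0$ is explicit and $C(\rho)\sim\frac12e^{-6/\rho}$ as $\rho\to0$. Ford and Gabdullin \cite{FG} obtained the exponent $1/835$, whatever the value of $\rho$, by assuming also (e) and two hypotheses (f), (g) on the sets $I_p-I_p$, which we recall in Section \ref{sec:poly}. Their main example is the system of an irreducible polynomial $f$ of degree $d$, in which $I_p$ is the set of roots of $f$ modulo $p$ for $p>d$, and is empty for $p\le d$. Here $g(x)$ is the length of the longest string of integers $n$ for which every $f(n)$ has a prime factor in $(d,x]$.

Much less is known from above. The linear sieve gives $g(x)\le x^{2+o(1)}$, and we know of no system obeying (a)--(d) for which an exponent below $2$ appears in the literature. For $I_p=\{0\}$, which is Jacobsthal's problem, one has $x(\log x)^{1-o(1)}\le g(x)\ll x^2$; see \cite{FGKMT}, \cite{Iw}, and \cite{OAIJ} for a recent logarithmic saving. In that case Maier and Pomerance \cite{MP} conjectured the bound $x(\log x)^{2+o(1)}$.

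The authors of \cite{sieved} remark that methods of their type appear to be limited to the exponent $1/e$. Our main result is that for a typical system with small $\rho$, no method can go further.

\begin{theorem}\label{thm:random}
For every $\eps>0$ there is $\rho_0>0$ with the following property. Fix a profile with $\rho\le\rho_0$, and choose the sets $I_p$ independently, each uniformly among the sets of $\nu_p$ classes. Then almost surely, for all large $x$,
\begin{equation}\label{main}
x(\log x)^{1/e-\eps}\le g(x)\le x(\log x)^{1/e+\eps}.
\end{equation}
\end{theorem}

The lower bound holds for every profile. The upper bound needs some restriction, since the profile $\nu_p=1$ gives Jacobsthal's problem again. Random systems of this kind arise from polynomials.

\begin{cor}\label{cor:poly}
Let $K/\mathbb Q$ be a Galois extension whose degree is large enough in terms of $\eps$. The set of $\beta\in\mathcal O_K$ for which the system of the polynomial $N_{K/\mathbb Q}(t-\beta)$ satisfies \eqref{main} has a natural density, and this density tends to $1$ as $x\to\infty$.
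\end{cor}

\begin{cor}\label{cor:FG}
For every $\eps>0$ there is a system satisfying all the hypotheses (a)--(g) of \cite{FG} such that $g(x)\le x(\log x)^{1/e+\eps}$ for all large $x$.
\end{cor}

Our second theorem determines, as $\rho\to0$, the best exponent that is valid for all systems. It shows that the exponential decay of $C(\rho)$ is unavoidable. In particular, the theorem of \cite{FG} becomes false if (f) and (g) are dropped.

\begin{theorem}\label{thm:worst}
Let $0<\eps<1$.
\begin{itemize}
\item[(i)] Every system obeying (a)--(d) has $g(x)\ge x(\log x)^{\exp(-1/\rho)-\eps}$ for all large $x$.
\item[(ii)] For every profile with $\rho$ small enough in terms of $\eps$, some system with that profile has $g(x)\le x(\log x)^{\exp(-(1-\eps)/\rho)}$ for arbitrarily large $x$.
\end{itemize}
\end{theorem}

These results concern sifting by the primes up to $x$. Radomskii \cite{Rad}, adapting the weights of \cite{OAI}, has found $\gg_f\log X\log\log X$ consecutive $n\le X$ with $f(n)$ composite, using prime factors much larger than $\log X$. We do not improve that bound. Corollary \ref{cor:poly} shows that for typical polynomials from $K$ it cannot be reached with the primes up to $\log X$. Our upper bounds say nothing about any one fixed polynomial.

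\medskip

The difficulty in the upper bounds is that they must hold for exponentially many intervals at once. We show that the residue classes which behave abnormally in a given interval can be predicted from a small amount of data, and that a random system rarely agrees with any of the possible predictions. In the harder range, the data is a short list of progressions sampled from a hypothetical covering. This is in the spirit of the container method \cite{BMS,ST}. Random sieves are also exposed one prime at a time in \cite{BFT}, where there is one class per prime.

The lower bounds follow the plan of \cite{sieved}, with the idea from \cite{FG} of using all of $I_q$, and with the covering theorem of \cite{FGKMT}. In those papers, a progression of length $L\le(\log x)^{1/2}$ is made to avoid the classes of the primes above $L^{6+\eps}$. The sharp exponent requires $L$ up to $(\log x)^{1-\eps}$ and all primes above $L^{1+\eps}$. We reach this range by the tensorization argument familiar from hypercontractivity \cite{Beck}.

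The corollaries are deduced in the next section. Sections \ref{sec:upper} and \ref{sec:uniform} contain the upper bounds, and Sections \ref{sec:lower} and \ref{sec:corr} the lower bounds.

\section{Deducing the corollaries from Theorem \ref{thm:random}}\label{sec:poly}

Call a random set $I_p$ of size $\nu_p$ \emph{nearly uniform} if it takes each value with probability at most $2\binom p{\nu_p}^{-1}$. We will prove the upper bound of Theorem \ref{thm:random} for all independent, nearly uniform sets.

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Let $d=[K:\mathbb Q]$. The truth of \eqref{main} depends only on $\beta$ modulo the prime ideals above the primes $p\le x$. So the density exists, and equals the probability of \eqref{main} when the residues $\beta\bmod\mathfrak p$ are independent and uniform. For $p>d$, the set $I_p$ consists of those residues $\beta\bmod\mathfrak p$, with $\mathfrak p\mid p$, that lie in $\F_p$. Its law is invariant under all permutations of $\F_p$. Hence, conditionally on their sizes, the sets $I_p$ are independent and uniform.

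Let $\nu_p^*$ be the number of prime ideals of norm $p$. Then $\P(\nu_p\ne\nu_p^*)\ll_d1/p$, so almost surely $\sum_{\nu_p\ne\nu_p^*}p^{-1/2}$ converges. By the prime ideal theorem, $(\nu_p)$ is then a profile with $\rho=1/d$. Theorem \ref{thm:random} shows that almost surely \eqref{main} holds for all large $x$, and so its probability tends to $1$.
\end{proof}

For $v\ne0$, let $N(v)$ count the primes $p$ with $v\bmod p\in I_p-I_p$. The remaining hypotheses of \cite{FG} are as follows.
\begin{itemize}
\item[(f)] $N(v)\ll v^{0.49}$ for $v\ge1$.
\item[(g)] For each $q$ with $\nu_q\ge1$ let $m_q$ be a nonzero integer with $m_q\bmod q\in I_q-I_q$. For $u\ge10$, $|w|\le u$ and $k\ge1$, there are $\ll u(\log u)^{c_1}e^{-c_2k}$ primes $q$ with $|m_q|\le u$, $m_q+w\ne0$ and $N(m_q+w)\ge k$. Here $c_1,c_2>0$ depend only on the system.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:FG}]
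Take a profile with small $\rho$, for instance $\nu_p=B$ at every $B$-th prime and $\nu_p=0$ elsewhere. For large $p$, choose $I_p$ uniformly among the sets containing no two elements whose difference is congruent to an integer in $[1,\sqrt p]$. For the other $p$ choose it uniformly. These sets are nearly uniform, so the upper bound holds almost surely.

Let $v\ge1$ and $p\nmid v$. The probability that $v\bmod p\in I_p-I_p$ is at most $2B^2/(p-1)$, and it is zero for large $p>v^2$. Thus $\E\,2^{N(v)}\ll_B2^{\omega(v)}(\log2v)^{2B^2}$. By Markov's inequality and the Borel--Cantelli lemma at powers of $2$, almost surely
\[
\sum_{0<|v|\le u}2^{N(v)}\ll u(\log u)^{2B^2+3}\qquad(u\ge2).
\]
In particular $N(v)\ll\log2|v|$, which gives (f). In (g), each value is therefore taken by $O(\log u)$ of the $m_q$ with $|m_q|\le u$. The same estimate now gives (g) with $c_1=2B^2+4$ and $c_2=\log2$.
\end{proof}

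\section{Notation and preliminaries}

The letters $p,q,\ell$ denote primes. For a fixed $\alpha\in(0,1)$ and a large integer $x$, put
\[
y=\lceil x(\log x)^\alpha\rceil,\qquad R(b,t)=(S_t+b)\cap[1,y],\qquad M=y\sigma(y).
\]
Thus $g(x)\ge y$ exactly when $R(b,x)$ is empty for some $b$. For a profile, (c) and (e) force $\sum_\nu\nu\rho_\nu=1$, that is,
\begin{equation}\label{pnt}
\sum_{p\le t}\nu_p\sim\frac t{\log t}.
\end{equation}

For the upper bounds we fix $0<\delta\le1/100$ and sift in three stages. Each statement below will hold for all $b$ simultaneously.
\begin{enumerate}
\item The primes up to $y^{1-\delta}$ leave about $M$ elements of $[1,y]$.
\item The primes from $y^{1-\delta}$ to $y/(\log y)^{1+\delta}$ remove few of these.
\item A class modulo a larger prime $q\le x$ removes at most about $(y/q)\sigma(y/q)$ elements. In total this is about $M\log(1/\alpha)$.
\end{enumerate}
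Something must therefore survive if $\alpha>1/e$.

We need two standard tools.

\begin{lem}\label{lem:sieve}
Consider a system obeying (a)--(e), and let $w$ be large in terms of the profile and $\delta$. Let $T$ be a progression of $H$ terms whose difference has no prime factor up to $w$. Then, for all $b$ and with absolute implied constants,
\[
|T\cap(S_w+b)|=\begin{cases}O(H\sigma(w))&\text{if }w\le H,\\(1+O(\delta))H\sigma(w)&\text{if }w\le H^\delta.\end{cases}
\]
\end{lem}

\begin{proof}
By \eqref{pnt} there is $w_0\ge2B$ such that
\[
\sum_{u\le p<v}\frac{\nu_p\log p}p\le2\log\frac vu+2\qquad(v>u\ge w_0).
\]
Split $T$ into classes modulo $\prod_{p<w_0}p$. Sift each surviving class by the primes in $[w_0,w]$, using the upper bound sieve and the fundamental lemma \cite[Theorems 2.2 and 2.5]{HR}.
\end{proof}

The large sieve \cite{MV} states that, for $R\subset[1,y]$,
\begin{equation}\label{ls}
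\sum_{\ell\le2P}\ell\sum_{a\bmod\ell}\Big(|R\cap(a\bmod\ell)|-\frac{|R|}\ell\Big)^2\le(y+4P^2)|R|.
\end{equation}
Dually, if each $\phi_\ell$ has period $\ell$ and mean zero, then
\begin{equation}\label{lsdual}
\sum_{n\le y}\Big|\sum_{\ell\le2P}\phi_\ell(n)\Big|^2\le(y+4P^2)\sum_{\ell\le2P}\frac1\ell\sum_{a\bmod\ell}|\phi_\ell(a)|^2.
\end{equation}

\subsection{Conventions on constants}
We always take $x$ and $y$ large in terms of the sizes $\nu_p$ and the fixed parameters, and the rate in $o(1)$ may depend on these. In Sections \ref{sec:upper} and \ref{sec:uniform} the constants implied by $O$ and $\ll$ are \emph{absolute}. In Sections \ref{sec:lower} and \ref{sec:corr} they may depend on the sizes and the fixed parameters.

\section{Reduction of the upper bounds to two uniform estimates}\label{sec:upper}

The upper bounds will follow from the next statement.

\begin{theorem}\label{thm:uniform}
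Fix a profile with $\rho\le\delta^4$, and let $y$ be any large integer. Suppose that the sets $I_p$ are independent, and nearly uniform for $\log y<p\le y^{1-\delta}$.
\begin{itemize}
\item[(i)] With probability at least $1-\exp(-y^{\delta/2})$, every $b$ satisfies
\[
|R(b,y^{1-\delta})|=(1+O(\delta))\,y\sigma(y).
\]
\item[(ii)] With probability at least $1-y^{-2}$, the following holds for every $b$ and every integer $H$ with $(\log y)^{1+\delta}\le H\le y^\delta$. If $T_1,\dots,T_N\subset[1,y]$ are any progressions of at most $H$ terms whose differences are primes greater than $\sqrt y$, then
\[
\Big|R(b,\sqrt y)\cap\bigcup_{j\le N}T_j\Big|\ll NH\sigma(H)\Big(\frac{\log H}{\log y}+\frac{\log H}{H^{\delta/10}}\Big)^{1/100}+\frac y{\log^4y}.
\]
\end{itemize}
\end{theorem}

Assume that $\rho\le\delta^4$, and that the sets $I_p$ are independent, and nearly uniform for
\begin{equation}\label{range}
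\log\log\log x<p\le x/\log^2x.
\end{equation}
Put $z=y^{1-\delta}$ and $H_0=\lceil(\log y)^{1+\delta}\rceil$. For a prime $q\in(y/H_0,x]$ let $h_q=\lceil y/q\rceil$, so that $(\log x)^\alpha\le h_q\le H_0$. Let $C$ be the implied constant in Theorem \ref{thm:uniform}(i). Call $q$ \emph{good} if every progression with difference $q$ and $h_q$ terms contains at most
\[
(1+C\delta)h_q\sigma(h_q)
\]
elements of $S_{h_q^{1-\delta}}$, and \emph{bad} otherwise.

Sifting such a progression is the same as sifting an interval by the dilated sets $q^{-1}I_\ell$, and dilation preserves near uniformity. Theorem \ref{thm:uniform}(i), with $h_q$ in place of $y$, shows that $q$ is bad with probability at most $\exp(-(\log x)^{\alpha\delta/2})$. By Markov's inequality, with probability $1-O(\log^{-2}x)$ we have
\begin{equation}\label{bad}
\sum_{q\text{ bad}}\nu_qh_q\le\frac y{\log^2y}=o(M),
\end{equation}
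and both conclusions of Theorem \ref{thm:uniform} hold for $y$. Assume this event. Let $b$ be arbitrary, and write $R=R(b,z)$, so that $|R|=(1+O(\delta))M$.

Divide the primes $q\in(z,y/H_0]$ into the ranges $H\le y/q<H^2$, where $H=H_0^{2^k}\le y^\delta$. In one range, cut each class of $I_q+b$, restricted to $[1,y]$, into at most $3y/(qH)$ progressions of at most $H$ terms. By \eqref{pnt} their total number $N$ satisfies $NH\ll y\log H/\log y$, and so $NH\sigma(H)\ll M$. Summing Theorem \ref{thm:uniform}(ii) over $k$ shows that these primes remove $O(\delta^{1/100}M)$ elements of $R$. Hence
\begin{equation}\label{middle}
|R(b,y/H_0)|\ge(1-O(\delta^{1/100}))M.
\end{equation}
For the remaining primes, (c), \eqref{pnt} and partial summation give
\begin{equation}\label{top}
\sum_{y/H_0<q\le x}\nu_qh_q\sigma(h_q)\sim\frac{C_1y}{\log x}\int_{(\log x)^\alpha}^{H_0}\frac{dh}{h\log h}\sim M\log\frac{1+\delta}\alpha.
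\end{equation}
By (d), replacing $\nu_q$ by $\one_{\nu_q\ge1}$ multiplies this asymptotic by $\rho$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:random}]
We may assume $\eps<1$. Take $\alpha=1/e+\eps/2$. By \eqref{bad}, \eqref{middle} and \eqref{top}, every $b$ satisfies
\[
|R(b,x)|\ge\Big(1-O(\delta^{1/100})-(1+C\delta)\log\frac{1+\delta}\alpha\Big)M.
\]
As $\log(1/\alpha)<1$, this is positive when $\delta$ is small in terms of $\eps$. We take $\rho_0=\delta^4$. The failure probabilities are summable over $x=2^k$, so almost surely $g(x)<y$ for all large $x$ of this form. Since $g$ is nondecreasing, the bound follows for all large $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:worst}(ii)]
Let $\delta$ be small in terms of $\eps$, let $\rho\le\delta^4$, and take $\alpha=\exp(-(1-\eps)/\rho)$. Choose large integers $x_k$ with $\log\log\log x_{k+1}>x_k$. Let $D_k$ be the product of the primes up to $(\log x_k)^{1-\delta^2/2}$, so that $D_k=x_k^{o(1)}$. Put
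\[
I_q=\{jD_k:0\le j<\nu_q\}\qquad(x_k/\log^2x_k<q\le x_k),
\]
and choose all other $I_p$ independently and uniformly. The sets in the range \eqref{range} are uniform when $x=x_k$. So almost surely the event above occurs for all large $k$, and we fix such a system. Write $x=x_k$ and $D=D_k$.

Call $v\in R$ \emph{isolated} if $v+jD\notin R$ for $0<|j|<B$. If $\ell>\log x$ and $\nu_\ell\ge1$, then $\ell\nmid jD$, so $I_\ell\cup(I_\ell-jD)$ has at least $\nu_\ell+1$ elements. By the upper bound sieve, the number of $v\in R$ that are not isolated is at most a constant, depending on the profile, times
\[
y\sigma(z)\prod_{\substack{\log x<\ell\le z\\\nu_\ell\ge1}}\Big(1-\frac1\ell\Big)=o(M).
\]

Let $q\in(y/H_0,x]$ be good. An element of $R$ removed by $q$ has the form $n+jD$, with $0\le j<B$, $n\equiv b\pmod q$ and $-BD<n\le y$. Every prime up to $h_q^{1-\delta}$ divides $D$, so $n\in S_{h_q^{1-\delta}}+b$. This leaves at most $(1+C\delta)h_q\sigma(h_q)+1$ values of $n$, and each accounts for at most one isolated element. By \eqref{bad}, \eqref{middle} and the remark after \eqref{top},
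\[
|R(b,x)|\ge\Big(1-O(\delta^{1/100})-(1+C\delta)\rho\log\frac{1+\delta}\alpha\Big)M.
\]
This is positive because $\rho\log(1/\alpha)=1-\eps$. Thus $g(x)<y$.
\end{proof}

\section{Uniformity in the shift}\label{sec:uniform}

We now prove Theorem \ref{thm:uniform}. Condition on the sets $I_p$ with $p\le\log y$. Let $\cP(P)$ be the set of primes $\ell\in(P,2P]$ with $\nu_\ell\ge1$, and put
\[
n_P=|\cP(P)|\sim\rho P/\log P.
\]
The sets $R(b,t)$ with $t\le2P$ depend only on $b$ modulo
\begin{equation}\label{period}
\prod_{p\le2P,\ \nu_p\ge1}p\le P^{3n_P}.
\end{equation}

A \emph{forecast} is a family of sets $E_\ell\subset\F_\ell$, for $\ell\in\cP(P)$, in which each $E_\ell$ is a function of the sets $I_p$ with $p<\ell$.

\begin{lem}\label{lem:forecast}
Fix $c>0$, and let $\log y\le P\le y^{1-\delta}/2$. Given at most $P^{4n_P}$ forecasts, with probability at least $1-P^{-n_P}$ all of them satisfy
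\[
\sum_{\substack{\ell\in\cP(P)\\|E_\ell|\le\ell P^{-c}}}|E_\ell\cap I_\ell|\le\frac{6n_P}c.
\]
\end{lem}

\begin{proof}
For a fixed set $E$ with $|E|\le\ell P^{-c}$, near uniformity gives
\[
\E\,P^{c|E\cap I_\ell|}\le\sum_jP^{cj}\,\E\binom{|E\cap I_\ell|}j\le2\sum_jP^{cj}\binom Bj\Big(\frac{|E|}\ell\Big)^j\le2^{B+1}\le P.
\]
Let $\Sigma$ be the sum in the lemma for one forecast. Exposing the primes in increasing order, we get $\E\,P^{c\Sigma}\le P^{n_P}$. Hence $\P(\Sigma>6n_P/c)\le P^{-5n_P}$, and we take a union bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(i)]
Let $z=y^{1-\delta}$, and choose $z_0\in(y^\delta/2,y^\delta]$ with $z/z_0$ a power of $2$. Lemma \ref{lem:sieve} gives
\begin{equation}\label{start}
|R(b,z_0)|=(1+O(\delta))y\sigma(z_0),\qquad|R(b,z_0)\cap(a\bmod\ell)|\ll\frac M{\delta\ell}
\end{equation}
for all $a,b$ and $z_0<\ell\le z$. Divide $(z_0,z]$ into intervals $(P,2P]$. For $\ell\in\cP(P)$ put
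\[
r_\ell(a)=|R(b,\ell-1)\cap(a+b\bmod\ell)|-\frac{|R(b,\ell-1)|}\ell
\]
and $E_\ell=\{a:|r_\ell(a)|>\delta^2M/\ell\}$. As $b$ varies, this defines at most $P^{3n_P}$ forecasts, by \eqref{period}.

The set $R(b,\ell-1)$ lies between $R(b,2P)$ and $R(b,P)$, and by \eqref{start} these two differ in $o(M)$ elements. So if $a\in E_\ell$, then for one of these two sets the count in the class $a+b$ differs from its mean by at least $\delta^2M/(2\ell)$. Applying \eqref{ls} to both, we obtain
\[
\sum_{\ell\in\cP(P)}\frac{|E_\ell|}\ell\ll\frac{(y+P^2)y}{\delta^4M^2}\ll Py^{-\delta}\log^3y.
\]
Thus only $o(n_P)$ primes have $|E_\ell|>\ell P^{-\delta/2}$. Apply Lemma \ref{lem:forecast} with $c=\delta/2$. Outside an event of probability $\sum_PP^{-n_P}\le\exp(-y^{\delta/2})$, we have for all $P$ and $b$
\[
\sum_{\ell\in\cP(P)}|E_\ell\cap I_\ell|\ll\frac{n_P}\delta\ll\frac{\delta^3P}{\log P}.
\]

By \eqref{start}, we always have $r_\ell(a)\ll M/(\delta\ell)$. Therefore
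\[
|R(b,\ell)|=\Big(1-\frac{\nu_\ell}\ell\Big)|R(b,\ell-1)|+O\Big(\frac{\delta^2\nu_\ell M}\ell+\frac{|E_\ell\cap I_\ell|M}{\delta\ell}\Big).
\]
The errors add up to $O(\delta^2M\sum_P1/\log P)=O(\delta^2M\log(1/\delta))$. Iterating, we find that
\[
|R(b,z)|=\frac{\sigma(z)}{\sigma(z_0)}|R(b,z_0)|+O(\delta M)=(1+O(\delta))M.\qedhere
\]
\end{proof}

In part (ii) there are far too many families $(T_j)$ for a union bound. We will replace each family by short lists of its members.

\begin{proof}[Proof of Theorem \ref{thm:uniform}(ii)]
Fix $H$, and put $P_*=\min(y^{1/3},\exp(H^{\delta/10}))$. The \emph{scales} are the numbers $P=2^kH^{10}\le P_*$ with $k\ge0$. A \emph{list} at scale $P$ is a sequence $\mathcal L_P$ of at most $P(\log P_*)^4/H$ arithmetic progressions in $[1,y]$.

\smallskip\emph{Step 1: sets built from lists.}
Given $b$ and one list at each scale, we define decreasing sets $A_P$, starting from $A_{H^{10}}=R(b,H^{10})$. Given $A_P$, put $\tau=100\log P$, and for $\ell\in\cP(P)$ let
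\begin{align*}
A_P(\ell,a)&=A_P\cap R(b,\ell-1)\cap(a+b\bmod\ell),\\
E_\ell&=\Big\{a\in\F_\ell:\sum_{T\in\mathcal L_P}|T\cap A_P(\ell,a)|<\tau\Big\}.
\end{align*}
Let $\cW$ be the set of $\ell\in\cP(P)$ with $|E_\ell|>\ell P^{-1/2}$. If $|\cW|<P^{9/10}$, put $Y_P=\emptyset$. Otherwise put
\[
\psi(n)=\frac1{|\cW|}\sum_{\ell\in\cW}\frac\ell{|E_\ell|}\one_{n-b\in E_\ell},\qquad Y_P=\{n\in[1,y]:\psi(n)\le1/2\}.
\]
In both cases set $A_{2P}=(A_P\cap R(b,2P))\setminus Y_P$.

In the second case \eqref{lsdual} gives $\sum_{n\le y}(\psi(n)-1)^2\le2yP^{1/2}/|\cW|$. So always $|Y_P|\le8yP^{-2/5}$, and
\begin{equation}\label{discard}
\sum_P|Y_P|\ll yH^{-4}\le y/\log^4y.
\end{equation}

\smallskip\emph{Step 2: the good event.}
The family $(E_\ell)$ at scale $P$ is a forecast. It is determined by $b$ modulo \eqref{period} and by the lists at scales up to $P$. There are at most $y^3$ progressions in $[1,y]$, counting the empty one, and $\log y\le H^{1-\delta/2}$. So the logarithm of the number of choices for these lists is at most
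\[
\frac{6P(\log P_*)^4\log y}H\le6PH^{-\delta/10}\le n_P\log P.
\]
Apply Lemma \ref{lem:forecast} with $c=1/2$, and sum the failure probabilities over $H$ and $P$, noting that $P\ge\log^{10}y$. With probability at least $1-y^{-2}$, we have
\begin{equation}\label{fewhits}
\sum_{\ell\in\cP(P)\setminus\cW}|E_\ell\cap I_\ell|\le12n_P
\end{equation}
for all $H$, $P$, $b$ and all lists. From now on we fix a system with this property.

\smallskip\emph{Step 3: choosing the lists.}
Let $b$ and $T_1,\dots,T_N$ be given, and write $\mu(A)=\sum_j|T_j\cap A|$. Suppose that the lists below scale $P$ have been chosen, and that
\begin{equation}\label{mass}
m:=\mu(A_P)\ge NH/(\log P_*)^2.
\end{equation}
We claim that $\mathcal L_P$ can be chosen so that
\begin{equation}\label{drop}
\mu(A_{2P})\le\Big(1-\frac1{100\log P}\Big)m.
\end{equation}

Let $\mathcal L_P$ consist of $s=\lceil16\tau NP/m\rceil$ independent uniform samples from $T_1,\dots,T_N$. By \eqref{mass} this is an allowed length, and $s\le24\tau NP/m$ because $m\le NH$. Since $H<\ell<\sqrt y$, each $T_j$ meets a class modulo $\ell$ at most once. So the sum defining $E_\ell$ is a binomial variable with mean $s\mu(A_P(\ell,a))/N$.

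By Chernoff's bound, a binomial variable with mean at least $2\tau$ is below $\tau$ with probability at most $e^{-\tau/6}$. The same bound holds for the probability that one with mean at most $\tau/2$ reaches $\tau$. There are $O(P^2)$ pairs $(\ell,a)$, so for some list we have
\begin{equation}\label{sample}
\mu(A_P(\ell,a))\le\frac m{4\ell}\quad(a\in E_\ell),\qquad\mu(A_P(\ell,a))\ge\frac m{48P}\quad(a\notin E_\ell).
\end{equation}

Suppose that $|\cW|<P^{9/10}$. By \eqref{pnt} and \eqref{fewhits}, the number of pairs $(\ell,a)$ with $a\in I_\ell\setminus E_\ell$ is at least
\[
\sum_{\ell\in\cP(P)}\nu_\ell-BP^{9/10}-12n_P\ge\frac P{2\log P}.
\]
The corresponding sets $A_P(\ell,a)$ are disjoint subsets of $A_P\setminus A_{2P}$. So \eqref{drop} follows from the second bound in \eqref{sample}.

Suppose instead that $|\cW|\ge P^{9/10}$. We have $\psi>1/2$ on $A_{2P}$, so the first bound in \eqref{sample} gives
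\[
\frac{\mu(A_{2P})}2\le\frac1{|\cW|}\sum_{\ell\in\cW}\frac\ell{|E_\ell|}\sum_{a\in E_\ell}\mu(A_P(\ell,a))\le\frac m4.
\]
This proves \eqref{drop} in both cases.

Choose the lists in this way as long as \eqref{mass} holds, and arbitrarily afterwards. Let $A$ be the last of the sets constructed. Lemma \ref{lem:sieve} gives $\mu(A_{H^{10}})\ll NH\sigma(H)$, and we have $\sum_P1/\log P\ge\log(\log P_*/\log H^{10})$. Hence
\[
\mu(A)\ll NH\sigma(H)\Big(\frac{\log H}{\log P_*}\Big)^{1/100}+\frac{NH}{(\log P_*)^2},
\]
where the first term is the larger. Finally $R(b,\sqrt y)\subset A\cup\bigcup_PY_P$, so \eqref{discard} completes the proof.
\end{proof}

\section{Reduction of the lower bounds to concentration of weights}\label{sec:lower}

We treat two cases together. In \emph{Case I} the system is any one obeying (a)--(d), and $\kappa=\rho$. In \emph{Case II} it is uniformly random with any given profile, and $\kappa=1$; here we condition on arbitrary values of the sets $I_p$ with $p\le x/\log x$. Fix $0<\alpha<e^{-1/\kappa}$. Theorem \ref{thm:worst}(i) and the lower bound in Theorem \ref{thm:random} will follow once we show that $g(x)\ge y$ for all large $x$, almost surely in Case II.

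Put $z=x^{1-\eta}$, where $0<\eta\le1/20$ is so small that
\begin{equation}\label{eta}
(1-9\eta)\kappa\log\frac{1-5\eta}\alpha\ge1+2\eta.
\end{equation}
Let $Q$ run over the numbers $(1+\eta)^{-j}x/2$, $j\ge1$, that exceed $y(\log x)^{5\eta-1}$. To each $Q$ attach
\[
L=\Big\lceil\frac y{\eta Q}\Big\rceil,\qquad w=L^{1+\eta},\qquad\cN=\Z\cap[-(1+\eta)Q(L+1),\,y].
\]
Then $(\log x)^\alpha\le L\ll(\log x)^{1-5\eta}$ and $|\cN|\le(1+3\eta)QL$.

We sort the primes of $(Q,(1+\eta)Q]$ into \emph{groups} $\cQ$, each with a parameter $\nu$. In Case I there is one group, the primes with $\nu_q\ge1$, and $\nu=1$. In Case II there is one group for each $\nu$ with $\rho_\nu>0$, the primes with $\nu_q=\nu$. Each group has $|\cQ|\asymp Q/\log x$, and the groups belonging to one $Q$ satisfy
\begin{equation}\label{groups}
\sum_\cQ\nu|\cQ|\sim\frac{\kappa\eta Q}{\log x}.
\end{equation}

For $q\in\cQ$, let $a_{q,1},\dots,a_{q,\nu}\in[1,q]$ represent distinct elements of $I_q$, listed in random order in Case II. Put
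\[
T_q=\{a_{q,i}+hq:1\le i\le\nu,\ 1\le h\le L\}.
\]
Let $\bb$ be uniform modulo $\prod_{p\le z}p$, independently of the system. Define
\[
\lambda(q,n)=\prod_{w<\ell\le z}\frac{\one_{n-\bb\notin I_\ell-T_q}}{1-|I_\ell-T_q|/\ell},\qquad Z_q=\frac1{|\cN|}\sum_{n\in\cN}\lambda(q,n),
\]
where $I_\ell-T_q$ is taken modulo $\ell$. Thus $\lambda(q,n)$ has mean $1$, and it vanishes unless all of $n+T_q$ survives the primes in $(w,z]$. Moreover
\begin{equation}\label{crude}
\lambda(q,n)\le\exp(O(L\log\log x))=x^{o(1)}.
\end{equation}

\begin{theorem}\label{thm:conc}
For every group $\cQ$ the following hold.
\begin{itemize}
\item[(i)] For each $q\in\cQ$ we have $\E(Z_q-1)^2\le x^{-\eta/20}$.
\item[(ii)] Let $v\in[1,y]$, $i\le\nu$ and $h\le L$. Conditionally on $v\in S_z+\bb$, with probability $1-O(\log^{-3}x)$ we have
\begin{equation}\label{degree}
\frac1{|\cQ|}\sum_{q\in\cQ}\lambda(q,v-a_{q,i}-hq)\ge(1-\eta)\frac{\sigma(w)}{\sigma(z)}.
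\end{equation}
\end{itemize}
\end{theorem}

To use this we need the case of \cite[Theorem 3]{FGKMT} in which all vertices have the same degrees.

\begin{lem}\label{lem:FGKMT}
There is an absolute constant $C_0$ with the following property. Let $D,r\ge1$ and $t_1,\dots,t_m\in(0,D]$. Put $\pi_j=e^{-t_1-\dots-t_j}$ and $A=2rm+1$, and suppose that
\[
\pi_m\le\frac12,\qquad0<\gamma\le\Big(\frac{\pi_m^A}{C_0e^{AD}}\Big)^{10^{m+2}}.
\]
Let $J_1,\dots,J_m$ be disjoint nonempty finite sets indexing random subsets $\be_i$ of a finite set $V$, with $|\be_i|\le r$. Suppose that for all $j$ and all distinct $v,v'\in V$ we have $\P(v\in\be_i)\le\gamma|J_j|^{-1/2}$ for $i\in J_j$, and
\[
\sum_{i\in J_j}\P(v,v'\in\be_i)\le\gamma,\qquad\sum_{i\in J_j}\P(v\in\be_i)=t_j\pi_{j-1}.
\]
Then there are sets $e_i$, each empty or a possible value of $\be_i$, with $|V\setminus\bigcup e_i|\le2\pi_m|V|$.
\end{lem}

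The next lemma shows that any total degree above $1$ is enough.

\begin{lem}\label{lem:cover}
Let $|V|\le x$. Suppose that at most $x$ random subsets $\be_i$ of $V$ satisfy $|\be_i|\le(\log x)^{1-4\eta}$ and, for all distinct $v,v'\in V$,
\[
\P(v\in\be_i)\le x^{-9/10},\quad\sum_i\P(v,v'\in\be_i)\le x^{-1/3},\quad\sum_i\P(v\in\be_i)\ge1+2\eta.
\]
Then some choice of possible values $e_i$ has $|V\setminus\bigcup e_i|\le2|V|/\log x$.
\end{lem}

\begin{proof}
Let the first $\lceil\eta^{-2}\rceil$ numbers $t_j$ equal $\eta$, and let the next $\lceil\eta\log\log x\rceil$ equal $1/\eta$. Then $1/\log x\ll\pi_m\le1/\log x$, and the numbers $d_j=t_j\pi_{j-1}$ satisfy
\[
\sum_jd_j\le\frac\eta{1-e^{-\eta}}+\frac2\eta e^{-1/\eta}\le1+\eta.
\]
Independently place each index in at most one of the $J_j$, choosing $J_j$ with probability $d_j/(1+\eta)$. The sum $\sum_{i\in J_j}\P(v\in\be_i)$ has terms at most $x^{-9/10}$ and mean at least $d_j(1+2\eta)/(1+\eta)$, where $d_j\gg1/\log x$. By Chernoff's bound, some placement makes this sum at least $d_j$ for all $v$ and $j$. We make it exactly $d_j$ by deleting $v$ from the sets $\be_i$, $i\in J_j$, with a suitable probability.

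Now apply Lemma \ref{lem:FGKMT} with $D=1/\eta$, $r=(\log x)^{1-4\eta}$ and $\gamma=x^{-1/3}$. Since $10^m\ll(\log x)^{3\eta}$, the upper bound required of $\gamma$ is $x^{-o(1)}$.
\end{proof}

\begin{proof}[Deduction of the lower bounds from Theorem \ref{thm:conc}]
Let $V$ be the set of $v\in R(\bb,z)$ that satisfy \eqref{degree} for all triples $(\cQ,i,h)$. There are at most $\log x$ such triples, and $\E|R(\bb,z)|\ll x(\log x)^{\alpha-1}$. By Markov's inequality, with probability $1-o(1)$,
\[
|V|\le\frac x{\log\log x},\qquad|R(\bb,z)\setminus V|\le\frac x{\log^2x},
\]
and at most $x^{1-\eta/30}$ primes $q$ have $Z_q>1+\eta$.

Also, with probability $1-o(1)$, no integer $k$ with $0<|k|\le y$ lies in $T_q-T_q$ for more than $\sqrt x$ primes $q$. Indeed, at most one of our primes divides $k$, which settles Case I. In Case II, each other prime has $k\bmod q\in I_q-I_q$ independently with probability $O(1/q)$. These probabilities sum to $o(1)$, so $j$ of the events occur with probability at most $1/j!$.

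Fix an outcome with all these properties. If $Z_q\le1+\eta$, let $\be_q$ be $V\cap(n+T_q)$ with probability $\lambda(q,n)/((1+\eta)|\cN|)$ for each $n\in\cN$, and empty with the remaining probability. If $Z_q>1+\eta$, let $\be_q$ be empty. By \eqref{crude} we have $\P(v\in\be_q)\le x^{-1+o(1)}$, so all hypotheses of Lemma \ref{lem:cover} but the last are clear.

For the last, note that $v-T_q\subset\cN$ for $v\in V$. By \eqref{crude}, the primes with $Z_q>1+\eta$ contribute $o(1)$ to \eqref{degree}. So by (c) and \eqref{groups},
\[
\sum_q\P(v\in\be_q)\ge(1-6\eta)\sum_Q\sum_\cQ\frac{\nu|\cQ|}Q\cdot\frac{\sigma(w)}{\sigma(z)}\ge(1-8\eta)\kappa\sum_Q\frac\eta{\log L}.
\]
The values of $\log L$ run from $\alpha\log\log x+O(1)$ to $(1-5\eta)\log\log x+O(1)$, in steps of at most $\eta$. The last sum is therefore at least $\log\frac{1-5\eta}\alpha-o(1)$, and \eqref{eta} gives the required bound $1+2\eta$.

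Lemma \ref{lem:cover} provides integers $n_q$ such that the sets $n_q+T_q$ cover all but $o(x/\log x)$ elements of $R(\bb,z)$. Taking $b\equiv n_q\pmod q$ removes $n_q+T_q$. Thus
\[
U:=\min_b|R(b,x/2)|\le\frac{\rho x}{5\log x}
\]
in Case I, and with probability $1-o(1)$ in Case II.

In Case II, changing one set $I_q$ with $q>x/\log x$ changes $U$ by $O(\log^2x)$. The bounded differences inequality \cite{McD} gives $\P(|U-\E U|>x^{2/3})\le2\exp(-x^{1/4})$. Hence $U\le\rho x/(4\log x)$ outside an event of this probability. By the Borel--Cantelli lemma, this bound almost surely holds for all large $x$.

Finally, there are $(\rho/2+o(1))x/\log x$ primes in $(x/2,x]$ with $\nu_p\ge1$. Using a different one for each remaining element, we obtain $b$ with $R(b,x)=\emptyset$.
\end{proof}

\section{Correlations of the weights}\label{sec:corr}

We finish by proving Theorem \ref{thm:conc}. Fix a group $\cQ$. In this section $\ell$ runs over the primes in $(w,z]$, and $d$ over the squarefree products of such primes. For a family $\xi_\ell$ we write $\xi_d=\prod_{\ell\mid d}\xi_\ell$. Put
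\[
X=x^{1/4},\qquad\theta_\ell=L/\ell\le\min(L^{-\eta},\ell^{-\eta/2}).
\]
For any constant $C$ we have
\begin{equation}\label{euler}
\sum_dC^{\omega(d)}\theta_d\le\exp(O(L\log\log x))=x^{o(1)}.
\end{equation}

\begin{lem}\label{lem:tail}
For each $\ell$ let $\xi_\ell$ be a function on a finite set, such that $|\xi_\ell|$ has maximum $O(\theta_\ell)$ and mean $O(\theta_\ell^2)$. Let $\bu$ be a random point of the product of these sets. Suppose that for each $d\le z$, the law of $(\bu_\ell)_{\ell\mid d}$ is at most $\log^3x$ times the uniform law. Then
\[
\sum_{d>X}\E|\xi_d(\bu)|\le x^{-\eta/17}.
\]
\end{lem}

\begin{proof}
Each $d>X$ has a divisor $d'\in(x^{1/8},z]$, namely a large prime factor or else a product of small ones. Use the mean for $\ell\mid d'$ and the maximum for the other primes. This gives $\E|\xi_d(\bu)|\le C^{\omega(d)}\theta_d\theta_{d'}\log^3x$. Since $\theta_{d'}\le x^{-\eta/16}$, the lemma follows from \eqref{euler}.
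\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}(i)]
Condition on $T_q$, and write $\lambda(q,n)=\prod_\ell(1+\phi_\ell(n-\bb))$. The function $\phi_\ell$ has mean zero on $\F_\ell$, while $|\phi_\ell|$ is at most $1$ and has mean $O(\theta_\ell)$. So
\[
\xi_\ell(k)=\frac1\ell\sum_{t\in\F_\ell}\phi_\ell(t)\phi_\ell(t+k)
\]
has mean zero and satisfies the bounds of Lemma \ref{lem:tail}. With $\mathbf n,\mathbf n'$ independent and uniform in $\cN$,
\[
\E(Z_q-1)^2=\sum_{d>1}\E\,\xi_d(\mathbf n-\mathbf n').
\]
The terms with $d>X$ contribute at most $x^{-\eta/17}$. For $1<d\le X$ complete periods cancel, so these terms contribute $O(X^2/|\cN|)$.
\end{proof}

For part (ii) we may assume $i=1$. Let $\cH=\{1-h,\dots,L-h\}$, an interval containing $0$. Put
\[
G_\ell=\F_\ell^\times\times\F_\ell^{\nu-1},\qquad\Omega_\ell=\F_\ell\setminus I_\ell.
\]
These sets and their products carry the uniform probability measures. We write $\E_u$ and $\E_t$ for averages over $G=\prod G_\ell$ and $\Omega=\prod\Omega_\ell$, or over one factor. For $u=(q,o_2,\dots,o_\nu)\in G_\ell$, with $o_1=0$, define
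\begin{equation}\label{forbidden}
F_\ell(u)=\bigcup_{a\in I_\ell}\bigcup_{j\le\nu}(a-o_j-q\cH),\qquad1+f_\ell(u,t)=\frac{\ell-\nu_\ell}{\ell-|F_\ell(u)|}\one_{t\notin F_\ell(u)}.
\end{equation}
We have $I_\ell\subset F_\ell(u)$. For uniform $u$, a given $t\in\Omega_\ell$ lies in $a-o_j-q\cH$ with probability exactly $(L-1)/(\ell-1)$ if $j=1$, and $L/\ell$ otherwise. Hence, for all $u\in G_\ell$ and $t\in\Omega_\ell$,
\begin{equation}\label{fbounds}
\E_tf_\ell=0,\qquad|f_\ell|\le1,\qquad\E_t|f_\ell|\ll\theta_\ell,\qquad\E_u|f_\ell|\ll\theta_\ell.
\end{equation}

\begin{lem}\label{lem:hyper}
For a function $\psi$ on $G$, put
\[
\cK\psi(t)=\E_u\,\psi(u)\prod_\ell(1+f_\ell(u,t))\qquad(t\in\Omega).
\]
For each fixed even $k\ge2$ we have $\|\cK\psi-\E_u\psi\|_k\ll L^{-\eta/4}\|\psi\|_2$.
\end{lem}

\begin{proof}
For $\phi$ on $G_\ell$, let $\Gamma_\ell\phi(t)=\E_u\phi(u)f_\ell(u,t)$. By \eqref{fbounds} this has mean zero on $\Omega_\ell$, and
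\begin{equation}\label{sup}
\|\Gamma_\ell\phi\|_\infty\ll\theta_\ell^{1/2}\|\phi\|_2.
\end{equation}
For the constant function we claim the stronger bound
\begin{equation}\label{const}
\|\Gamma_\ell1\|_2^2\ll\theta_\ell(\log\ell)^2/\ell.
\end{equation}

Let $\mathcal B$ be the set of $u$ for which two of the progressions in \eqref{forbidden} meet. For the same $j$ this requires $(a-a')q^{-1}\in\cH-\cH$ with $a\ne a'$. For different $j,j'$ it restricts $o_j-o_{j'}$ to $O(L)$ values. So $\mathcal B$ has measure $O(\theta_\ell)$. Let $m_u(t)$ be the number of these progressions that contain $t$, and put
\[
\Delta_u(t)=1+f_\ell(u,t)-\frac{\ell-\nu_\ell}{\ell-\nu\nu_\ell L}(1-m_u(t))\qquad(t\in\F_\ell).
\]
This vanishes for $u\notin\mathcal B$. The function $s\mapsto\Delta_u(qs)$ is a bounded step function with $O(1)$ jumps. So for $r\ne0$ the normalized Fourier coefficient satisfies
\[
\widehat\Delta_u(r)\ll\one_{u\in\mathcal B}/\langle rq\rangle,
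\]
where $\langle\cdot\rangle$ is the distance to the nearest multiple of $\ell$.

Since $\E_um_u(t)$ is constant on $\Omega_\ell$, the mean zero function $\Gamma_\ell1$ differs there from $\E_u\Delta_u$ by a constant. By Parseval and Cauchy--Schwarz,
\[
\|\Gamma_\ell1\|_2^2\ll\sum_{r\ne0}|\E_u\widehat\Delta_u(r)|^2\ll\sum_{r\ne0}\Big(\E_u\frac1{\langle rq\rangle}\Big)\Big(\E_u\frac{\one_{u\in\mathcal B}}{\langle rq\rangle}\Big)\ll\frac{\log\ell}\ell\cdot\theta_\ell\log\ell.
\]
This is \eqref{const}.

Now let $\zeta$ be complex with $|\zeta|=L^{\eta/4}$, and put $\cK_{\ell,\zeta}\phi=\E_u\phi+\zeta\Gamma_\ell\phi$. Suppose that $\|\phi\|_2=1$, and let $c=\E_u\phi$. By \eqref{sup} we have $|\zeta\Gamma_\ell\phi|\le1$. When we expand the $k$-th power, the linear terms have mean zero, so
\begin{align*}
\|\cK_{\ell,\zeta}\phi\|_k^k&\le|c|^2+2^k\|\zeta\Gamma_\ell\phi\|_2^2\\
&\le|c|^2+O(L^{-\eta/2})\|\phi-c\|_2^2+O\big(L^{\eta/2}\theta_\ell(\log\ell)^2/\ell\big).
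\end{align*}
The first two terms add up to at most $1$. The sum of the last term over $\ell>w$ is $O(L^{-\eta/2}\log^2L)=o(1)$.

Since $k\ge2$, Minkowski's inequality shows that the $L^2\to L^k$ norm of a tensor product is at most the product of the norms. So $\cK_\zeta=\bigotimes_\ell\cK_{\ell,\zeta}$ has norm at most $2$. Write $\cK_\zeta\psi=\sum_j\zeta^j\psi_j$. Cauchy's formula gives $\|\psi_j\|_k\le2L^{-\eta j/4}\|\psi\|_2$. As $\psi_0=\E_u\psi$ and $\cK\psi=\sum_j\psi_j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}(ii)]
Conditionally on $v\in S_z+\bb$, the point $t=(v-\bb\bmod\ell)_\ell$ is uniform in $\Omega$. Put
\[
u_q=(q,\,a_{q,2}-a_{q,1},\dots,a_{q,\nu}-a_{q,1}).
\]
Then \eqref{degree} says that
\[
\Phi(t):=\frac1{|\cQ|}\sum_{q\in\cQ}\prod_\ell(1+f_\ell(u_q,t))\ge1-\eta.
\]
We will approximate $\Phi$ by a function $\cK\psi$.

Let $\bu$ be formed like $u_q$, but from a uniform $q\in\cQ$ and independent uniform $a_1,\dots,a_\nu\in[1,q]$. Put
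\[
\Psi(t)=\E\prod_\ell(1+f_\ell(\bu,t))=\sum_d\E f_d(\bu,t).
\]
In Case I we have $\Phi=\Psi$. In Case II, for fixed $t$, the terms of $\Phi$ are independent and bounded by $x^{o(1)}$. Moreover the law of $(a_{q,j})_j$ is within $O(1/q)$ of uniform in total variation. Hence $\E(\Phi-\Psi)^2\le x^{-1+o(1)}$.

For a Dirichlet character $\chi$ let $c_\chi=|\cQ|^{-1}\sum_{q\in\cQ}\chi(q)$. Define $\psi$ on $G$ by
\[
\psi(q,o_2,\dots,o_\nu)=\sum_{d\le X}\ \sum_{\substack{\chi\bmod d\\\text{primitive}}}c_\chi\overline\chi(q).
\]
Then $\E_u\psi=1$. The Bombieri--Davenport inequality \cite[Th\'eor\`eme 8]{Bom} states that if $c(n)$ is supported on integers $n\le N$ with no prime factor up to $W$, then
\[
\sum_{r\le W}\log\frac Wr\sum_{\substack{\chi\bmod r\\\text{primitive}}}\Big|\sum_nc(n)\chi(n)\Big|^2\ll(N+W^2)\sum_n|c(n)|^2.
\]
With $W=x^{1/3}$ and $N=2Q$, it gives $\|\psi\|_2^2=\sum|c_\chi|^2\ll Q/(|\cQ|\log x)\ll1$.

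We compare $\Psi$ with $\cK\psi=\sum_d\E_u\psi(u)f_d(u,t)$ term by term. For $d\le X$, the projection of the measure $\psi\,du$ to $\prod_{\ell\mid d}G_\ell$ gives $q$ its true law modulo $d$, and makes the $o_j$ independent and uniform. This is within $O(X/Q)$ of the law of $\bu$ modulo $d$ in total variation. So these terms contribute $O(X^2/Q)$ to the difference.

For $d>X$ we use the orthogonality in $L^2(\Omega)$ of the terms with different $d$. Put
\[
\xi_\ell(u,u')=\E_tf_\ell(u,t)f_\ell(u',t).
\]
By \eqref{fbounds}, $|\xi_\ell|$ has maximum $O(\theta_\ell)$ and mean $O(\theta_\ell^2)$. For $d\le z$, the law of $\bu$ modulo $d$ is $O(\log x)$ times the uniform law, because $|\cQ|\gg Q/\log x$ and $z<Q$. So Lemma \ref{lem:tail} applies to a pair $(\bu,\bu')$ of independent copies, and gives
\[
\Big\|\sum_{d>X}\E f_d(\bu,\cdot)\Big\|_2^2=\sum_{d>X}\E\,\xi_d(\bu,\bu')\le x^{-\eta/17}.
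\]
Similarly, by Cauchy--Schwarz and \eqref{euler},
\[
\Big\|\sum_{d>X}\E_u\psi(u)f_d(u,\cdot)\Big\|_2^2\le\|\psi\|_2^2\sum_{d>X}\|\xi_d\|_2\ll\sum_{d>X}C^{\omega(d)}\theta_d^{3/2}\le x^{-\eta/17}.
\]

Altogether $\E|\Phi-\cK\psi|^2\ll x^{-\eta/17}$. By Markov's inequality and Lemma \ref{lem:hyper},
\[
\P(\Phi<1-\eta)\ll x^{-\eta/17}+L^{-\eta k/4}.
\]
Since $L\ge(\log x)^\alpha$, any even $k\ge12/(\alpha\eta)$ makes this $O(\log^{-3}x)$. This proves Theorem \ref{thm:conc}, and with it Theorems \ref{thm:random} and \ref{thm:worst}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015), 669--709.

\bibitem{BFT} W. Banks, K. Ford and T. Tao, \emph{Large prime gaps and probabilistic models}, Invent. Math. \textbf{233} (2023), 1471--1518.

\bibitem{Beck} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. \textbf{102} (1975), 159--182.

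\bibitem{Bom} E. Bombieri, \emph{Le grand crible dans la th\'eorie analytique des nombres}, Ast\'erisque \textbf{18} (1974).

\bibitem{FG} K. Ford and M. R. Gabdullin, \emph{Long strings of consecutive composite values of polynomials}, arXiv:2310.20449.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, \emph{Long gaps between primes}, J. Amer. Math. Soc. \textbf{31} (2018), 65--105.

\bibitem{sieved} K. Ford, S. Konyagin, J. Maynard, C. Pomerance and T. Tao, \emph{Long gaps in sieved sets}, J. Eur. Math. Soc. \textbf{23} (2021), 667--700; Corrigendum, \textbf{25} (2023), 2483--2485.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, London, 1974.

\bibitem{Iw} H. Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. \textbf{11} (1978), 225--231.

\bibitem{MP} H. Maier and C. Pomerance, \emph{Unusually large gaps between consecutive primes}, Trans. Amer. Math. Soc. \textbf{322} (1990), 201--237.

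\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

\bibitem{OAI} OpenAI, \emph{Improved long gaps between primes}, preprint, 2026.

\bibitem{OAIJ} OpenAI, \emph{A quadratic bound for Jacobsthal's function}, preprint, 2026.

\bibitem{Rad} A. Radomskii, \emph{Long intervals of consecutive composite values of polynomials}, arXiv:2610.10762.

\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015), 925--992.

\end{thebibliography}

\end{document}
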